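\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\lie}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\un}{\mathfrak u}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{trace}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Virtual Transfer Factors by One Matrix Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a classical Lie algebra over a $p$-adic field, the
Langlands-Shelstad transfer factor is an elementary discriminant
factor times a sign in $\{-1,0,1\}$. A theorem of Gordon and Hales
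asserts that the three level sets of this sign are cut out by first
order formulas that do not depend on the field. This article gives a
short proof. We write down two matrices with polynomial entries, and
show that a nonzero sign is $+1$ exactly when they are congruent.

We also prove the theorem for the original formula of Gordon and
Hales, after supplying a clause that is missing from its arXiv
version.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{The sign of the transfer factor}

Transfer factors are the weights with which orbital integrals on a
reductive group are compared to those on an endoscopic group. For
classical Lie algebras, Waldspurger \cite{W} has computed them. To
find the sign, one factors a characteristic polynomial, forms a
quadratic extension of fields for certain factors, and counts the
extensions in which a certain element fails to be a norm.

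Gordon and Hales \cite{GH} showed how to express the sign in the first
order language of rings, as a step toward a motivic theory of orbital
integrals. They translate Waldspurger's recipe step by step. This
calls for formulas describing bases, irreducible factors, projection
operators, trace forms, norms, and the parity of a count, and for
lemmas that interpret them. Later work \cite{CHL}, \cite{GH2} reaches
more general reductive Lie algebras by encoding the Langlands-Shelstad
construction itself in the richer Denef-Pas language.

The purpose of this article is to show that for classical Lie algebras
the steps of the recipe need not be expressed at all. Waldspurger's
product of signs decides whether two quadratic or hermitian forms are
isometric, and the Gram matrices of these forms can be written down
without factoring anything. So the sign is $+1$ exactly when one
matrix equation
$$
  {}^t\bar g\,JR(X)\,g=H
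$$
has an invertible solution $g$ (Definition \ref{plus}). The proof
consists of one lemma and a comparison of two Gram matrices, and it
treats the four families of Lie algebras together. Like \cite{GH}, we
start from Waldspurger's formula. Beyond basic facts about local
fields, the only other result we quote is the textbook count of forms
over a $p$-adic field, stated in Section \ref{lemma}.

The ingredients have a history. Lemma \ref{forms} is essentially due
to Milnor \cite{M}; see also \cite{BCM}. We include a direct proof, by
means of the Gauss integrals of Weil \cite{We}. Isometry classes of
forms have been used in endoscopy before. In the unitary case, Xiao
\cite[Section 3]{X} describes the orbits in a stable orbit by the
classes of hermitian subspaces. For twisted $GL(2n)$ and its
endoscopic group $SO(2n)$, the transfer factor can be read from the
class of a quadratic form (\cite{W2}, \cite{L}). Our contribution is
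the pair of polynomial matrices and the proof that it yields. The
description of the set where the sign is nonzero is taken from
\cite{GH}, and is reproved here.

References to \cite{GH} are to the arXiv text, which we have not
compared with the journal version. The formula for the $+1$-set in
that text lacks a clause, and read literally it defines the wrong set.
Section \ref{original} explains this, and shows that the completed
formula defines the same set as ours. That section is not used in the
proof of Theorem \ref{main}.

\subsection{Formulas and virtual sets}

A formula in the first order language of rings is built from
polynomial equations with integer coefficients by logical connectives
and quantifiers over ring elements. We allow rational coefficients,
with the understanding that denominators are cleared. The language of
rings with involution has one more function symbol, $t\mapsto\bar t$.
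It is used only for unitary Lie algebras; elsewhere $\bar t$ means
$t$. As in \cite{GH}, a {\it virtual set\/} is an expression
$\{x:\phi(x)\}$, where $\phi$ is a formula.

For a matrix $M$, we write $M^*={}^t\bar M$ and
$P_M(\lambda)=\det(\lambda-M)$. Determinants, traces, Pfaffians
$\op{pf}$, and resultants $\op{res}$ are polynomials, so they may
appear in formulas.

\section{Virtual Transfer Factors}

\subsection{Lie algebras}\label{algebras}

Each classical Lie algebra is the virtual set $\{X:X^*J+JX=0\}$ for an
antidiagonal matrix $J$. We use the matrices of \cite{GH}. The nonzero
entry in row $j$ is as follows.
$$
\begin{array}{ll}
\so(2r+1):& (-1)^{j+1}/2,\text{ except for the central entry }(-1)^r;\\
\syp(2r):& (-1)^j;\\
\so(2r):& (-1)^{j+1}/2\text{ for }j\le r,\text{ with $J$ symmetric};\\
\un(r):& 2(-1)^{j+1}.
\end{array}
$$

The table below lists the pairs $\lie,\lieh$ under consideration. In
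it $a+b=r$, and $\so(2)$ is not allowed to occur. An element of
$\lie\oplus\lieh$ is a triple $(X,Y,Z)$. The last two columns attach
to the triple two polynomials in $\lambda$.
$$
\begin{array}{l|l|l|l|l}
\text{case}&\lie&\lieh&R&D\\ \hline
\text{odd orthogonal}&\so(2r+1)&\so(2a+1)\oplus\so(2b+1)&\lambda P_Y&P_X'\\
\text{symplectic}&\syp(2r)&\syp(2a)\oplus\so(2b)&\lambda P_Y&P_X'\\
\text{even orthogonal}&\so(2r)&\so(2a)\oplus\so(2b)&P_Y&P_X'/\lambda\\
\text{unitary}&\un(r)&\un(a)\oplus\un(b)&P_Y&P_X'
\end{array}
$$
In the third row $P_X$ is even, so $D$ is indeed a polynomial. Let $n$
be the size of $X$. The matrix $J$ of $\lie$ satisfies $J^*=\chi J$,
where in each of the four cases $\chi=(-1)^{\deg D}$.

\subsection{The nonzero part of the transfer factor}

\begin{defn}\label{pm}
The virtual set $(\lie\oplus\lieh)_\pm$ consists of the triples in
$\lie\oplus\lieh$ that satisfy $\op{res}(P_X,P_X')\ne0$ and
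$$
\begin{array}{ll}
\lambda P_X=P_YP_Z&\text{(odd orthogonal)},\\
P_X=P_YP_Z&\text{(symplectic, unitary)},\\
P_X=P_YP_Z\ \wedge\ \op{pf}(JX)=(-1)^{ab}\op{pf}(JY)\op{pf}(JZ)
  &\text{(even orthogonal)}.
\end{array}
$$
In the last line each $J$ has the size of the matrix it multiplies.
The complement of $(\lie\oplus\lieh)_\pm$ in $\lie\oplus\lieh$ is
denoted $(\lie\oplus\lieh)_0$.
\end{defn}

\subsection{The $+1$-set of $\sign$}

\begin{defn}\label{plus}
Let $H$ be the $n\times n$ matrix with entries
$$
  H_{jk}=(-1)^j\tr\bigl(X^{j+k}D(X)R(X)\bigr),\qquad 0\le j,k<n.
$$
The virtual set $(\lie\oplus\lieh)_{+1}$ consists of the triples in
$(\lie\oplus\lieh)_\pm$ such that
\begin{equation}\label{formula}
  \exists g\quad\bigl(\det g\ne0\ \wedge\ g^*JR(X)\,g=H\bigr),
\end{equation}
where $g$ is an $n\times n$ matrix of variables. Its complement in
$(\lie\oplus\lieh)_\pm$ is denoted $(\lie\oplus\lieh)_{-1}$.
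\end{defn}

\subsection{The Main Theorem}

Let $F$ be a $p$-adic field of characteristic zero. In the unitary
case, let $E$ be its unramified quadratic extension, with conjugation
$t\mapsto\bar t$. Otherwise let $E=F$. For a virtual set $\mathbf A$,
let $\mathbf A(F)$ be the set of solutions of its formula when all
variables range over $E$. Write $\sign(X,Y,Z)\in\{-1,0,1\}$ for the
sign of the transfer factor.

\begin{thm}\label{main}
Let $\lie,\lieh$ be a pair from Section \ref{algebras}, and let the
residue characteristic of $F$ be sufficiently large. Let
$(X,Y,Z)\in\lie(F)\oplus\lieh(F)$, where $X$ has distinct eigenvalues.
Then for each $\sigma\in\{-1,0,1\}$,
$$
  \sign(X,Y,Z)=\sigma\quad\Longleftrightarrow\quad
  (X,Y,Z)\in(\lie\oplus\lieh)_\sigma(F).
$$
\end{thm}

The hypotheses are those of \cite{GH}, where the bound on the residue
characteristic is $p\ge3\dim\lie+1$. We use the bound only to quote
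Theorem \ref{wald}. The proof is in Section \ref{proof}.

\section{$p$-adic theory}

From now on, $(X,Y,Z)\in\lie(F)\oplus\lieh(F)$, and $X$ has distinct
eigenvalues.

\subsection{The parameters of an orbit}\label{parameters}

Give $V=E^n$ the form $\langle x,y\rangle=x^*Jy$. The algebra
$A=E[X]\cong E[\lambda]/(P_X)$ is a product of fields. It is the
centralizer of $X$, and $V=Av$ for some vector $v$. Thus the matrix
trace on $A$ is its trace as an $E$-algebra, and the pairing
$\tr(ww')$ on $A$ is nondegenerate.

The adjoint $\tau(M)=J^{-1}M^*J$ conjugates scalars and sends $X$ to
$-X$, so it restricts to an involution of $A$. For $u\in A$, define a
form on $A$ by
$$
  q_u(w,w')=\tr\bigl(\tau(w)w'u\bigr).
$$
There is a unique $c\in A$ with $\langle v,wv\rangle=\tr(wc)$ for all
$w\in A$. Equivalently,
\begin{equation}\label{c}
  \langle wv,w'v\rangle=q_c(w,w')\qquad(w,w'\in A).
\end{equation}
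Since $J$ is invertible and $J^*=\chi J$, the element $c$ is
invertible and $\tau(c)=\chi c$. Another choice of $v$ multiplies $c$
by $\tau(y)y$ for some $y\in A^\times$.

In the odd orthogonal case, set aside the factor $F$ of $A$ that
belongs to the eigenvalue $0$. In the symplectic and even orthogonal
cases $0$ is not an eigenvalue, since $P_X$ is even with simple roots.
Group the remaining field factors of $A$ into $\tau$-orbits, and call
the resulting algebras $F_i$, $i\in I$. On each of them $\tau$ is
nontrivial, because it moves either $X$ or the scalars. So $F_i$ has
dimension two over its field $F_i^\#$ of fixed points.

Let $\sgn_i$ be the character of $(F_i^\#)^\times$ whose kernel is the
group of norms $\tau(y)y$, $y\in F_i^\times$. This group has index two
if $F_i$ is a field, and index one otherwise. Let $a_i$ and $c_i$ be
the components of $X$ and $c$ in $F_i$. By \eqref{c}, the data
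$(I,(a_i),(c_i))$ are Waldspurger's parameters for $X$ \cite[I.7]{W},
normalized as in \cite[Section 2.1]{GH}.

\subsection{The function $\sign$}\label{factor}

The sign is nonzero precisely when $X$ and $(Y,Z)$ are regular
semisimple and their stable classes {\it correspond}. This means that
over an algebraic closure, the three matrices can be diagonalized in
their respective connected groups so that the coordinates of $X$ are
those of $Y$ followed by those of $Z$. In the unitary case the
coordinates are the diagonal entries. Otherwise, the coordinates of
$\op{diag}(s_1,\dots,s_r,[0],-s_r,\dots,-s_1)$ are $s_1,\dots,s_r$.

The characteristic polynomial $f$ of an element of a classical Lie
algebra satisfies $\bar f(-\lambda)=(-1)^{\deg f}f(\lambda)$. This
property passes to $R$ and $D$. Hence
\begin{equation}\label{parity}
  \tau(f(X))=(-1)^{\deg f}f(X)\qquad\text{for }f=P_Y,\ P_Z,\ R,\ D.
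\end{equation}
In particular, $C_i=D(a_i)/c_i$ lies in $(F_i^\#)^\times$.

\begin{thm}[{Waldspurger \cite[X.8]{W}}]\label{wald}
Assume that $p\ge3\dim\lie+1$ and that the stable classes of $X$ and
$(Y,Z)$ correspond. Let $I_2=\{i\in I:P_Z(a_i)=0\}$. Then, with the
transfer factor normalized as in \cite[Section 2.2]{GH},
$$
  \sign(X,Y,Z)=\prod_{i\in I_2}\sgn_i(C_i).
$$
\end{thm}

\section{Proof of the main theorem}

\subsection{A $p$-adic lemma}\label{lemma}

We use the following standard fact. Over $F$ there are at most two
isometry classes of nondegenerate symmetric forms with a given
dimension and determinant modulo squares \cite[63:20]{O}. For a
quadratic extension $E/F$, there are at most two classes of
nondegenerate hermitian forms of a given dimension \cite{J}.

To tell classes apart we use the Weil index, whose construction we
recall. Fix a nontrivial additive character $\psi$ of $F$. Let $Q$ be
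a nondegenerate quadratic form over $F$, and put
$\beta(w,x)=Q(w+x)-Q(w)-Q(x)$. Choose a lattice $\Lambda_0$ on which
$\psi\circ Q=1$, and let $\Lambda_1\supset\Lambda_0$ be its dual under
$\psi\circ\beta$. The integral of $\psi\circ Q$ over $w+\Lambda_0$
vanishes unless $w\in\Lambda_1$. So $G=\int_\Lambda\psi(Q(w))\,dw$ is
the same for all lattices $\Lambda\supset\Lambda_1$, and
$$
  |G|^2=\int_{\Lambda_1}\int_{\Lambda_1}
     \psi\bigl(Q(x)+\beta(w,x)\bigr)\,dw\,dx
   =\op{vol}(\Lambda_1)\op{vol}(\Lambda_0)\ne0.
$$
The number $\gamma(Q)=G/|G|$ depends only on the isometry class of
$Q$, and it is multiplicative on orthogonal sums.

\begin{lem}\label{forms}
Let $S\subset I$ and $B=\prod_{i\in S}F_i$. Let $t,u\in B^\times$ be
fixed by $\tau$; in the unitary case, $\tau(u)=-u$ is also allowed.
The forms $q_u$ and $q_{tu}$ on $B$ are isometric if and only if
$\prod_{i\in S}\sgn_i(t_i)=1$.
\end{lem}

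\begin{proof}
If $\tau(u)=-u$, multiply both forms by an $\epsilon\in E^\times$ with
$\bar\epsilon=-\epsilon$. So we may assume that $\tau(u)=u$. Then
$q_u$ is symmetric or hermitian, and $Q_u(w)=q_u(w,w)$ is a
nondegenerate quadratic form over $F$. Write $\sgn(t)$ for the product
in the statement. We claim that
\begin{equation}\label{gamma}
  \gamma(Q_{tu})=\sgn(t)\,\gamma(Q_u).
\end{equation}

The $F_i$ are mutually orthogonal, so it is enough to prove this for
$B=F_i$. If $t=\tau(y)y$, then $w\mapsto yw$ is an isometry from
$q_{tu}$ to $q_u$. Otherwise $F_i$ is a field, and $(F_i^\#)^\times$
is the disjoint union of the norm group $N$ and $tN$. The norm
$F_i^\times\to N$ is a surjective homomorphism with compact kernel,
and it preserves normalized absolute values. It therefore carries
additive Haar measure to a positive multiple of the additive Haar
measure of $F_i^\#$, restricted to $N$. Thus, for a large ball
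$\Omega$ about $0$ in $F_i^\#$, the numbers $\gamma(Q_u)$ and
$\gamma(Q_{tu})$ are positive multiples of
$$
  \int_{\Omega\cap N}\psi(\tr(ux))\,dx
  \qquad\text{and}\qquad
  \int_{\Omega\cap tN}\psi(\tr(ux))\,dx.
$$
The sum of these is the integral of a nontrivial character of
$\Omega$, which is zero. This proves \eqref{gamma}.

Return to a general $B$. If $\sgn(t)=-1$, the forms are not isometric,
by \eqref{gamma}. Suppose that $\sgn(t)=1$. If no $F_i$, $i\in S$, is
a field, then $t=\tau(y)y$ for some $y$, and the forms are isometric
as above. Otherwise choose $t'$ with $\sgn(t')=-1$. By \eqref{gamma},
neither $q_u$ nor $q_{tu}$ is isometric to $q_{t'u}$. The three forms
have the same dimension. When $E=F$ they also have the same
determinant modulo squares: multiplying $u$ by $t$ multiplies the
determinant by
$\op{Norm}_{B/F}(t)=\prod_i\op{Norm}_{F_i^\#/F}(t_i)^2$, and likewise
for $t'$. So they fall into at most two classes, and $q_u$ is
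isometric to $q_{tu}$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proof}

We begin with $\sigma=0$. The Weyl group permutes the coordinates of a
diagonal element. Outside the unitary case it also changes their
signs, an even number of them for $\so(2r)$. So a semisimple class
over the algebraic closure is determined by its characteristic
polynomial, together with $s_1\cdots s_r$ for $\so(2r)$. On $\so(2r)$
the function $\op{pf}(JX)$ is $SO(2r)$-invariant, and on diagonal
elements it equals
$$
  (-1)^{r(r+1)/2}\,2^{-r}s_1\cdots s_r.
$$
Since $r(r+1)/2=a(a+1)/2+b(b+1)/2+ab$, the equations of Definition
\ref{pm} say exactly that the classes correspond. They imply that
$P_Y$ and $P_Z$ divide $P_X$, so $Y$ and $Z$ are automatically regular
semisimple. This settles $\sigma=0$.

Now let $(X,Y,Z)\in(\lie\oplus\lieh)_\pm(F)$, and put $u=cR(X)$. The
matrix $JR(X)$ is the Gram matrix of $\langle x,R(X)y\rangle$. By
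\eqref{c}, it is a Gram matrix of the form $q_u$ on $A$. Since
$\tau(X^j)=(-1)^jX^j$, the matrix $H$ is the Gram matrix of
$q_{D(X)R(X)}$ in the basis $1,X,\dots,X^{n-1}$. Thus \eqref{formula}
says that these two forms are isometric.

Let $B=\prod_{i\in I_2}F_i$. On each $F_i$, one of $P_Y(X)$ and
$P_Z(X)$ is zero and the other is invertible, by \eqref{parity} and
because $P_X$ has simple roots. Outside the unitary case each $a_i$ is
invertible, and in the odd orthogonal case $R(0)=0$. So $R(X)$ is
invertible on $B$ and zero on all other factors of $A$. Those other
factors make up the radical of both forms. Hence the forms are
isometric if and only if their restrictions to $B$ are.

On $B$ we have $D(X)R(X)=tu$ with $t=(C_i)_{i\in I_2}$. By
\eqref{parity}, $\tau(u)=(-1)^{\deg D+\deg R}u$, and the exponent is
even outside the unitary case. Lemma \ref{forms} now shows that
\eqref{formula} holds if and only if $\prod_{i\in I_2}\sgn_i(C_i)=1$.
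By Theorem \ref{wald}, this is the case $\sigma=1$. The case
$\sigma=-1$ follows by taking complements. \qed

\subsection{The formula of Gordon and Hales}\label{original}

For $X$ with distinct eigenvalues, the $\pm$-set of \cite{GH} is ours,
since its extra requirement that $Y$ and $Z$ be regular is automatic.
Let $(X,Y,Z)$ lie in this set, and keep the notation above.
Interpreted over $F$, the formula of \cite{GH} for the $+1$-set says
that some $\tilde c\in A^\times$ with $\tau(\tilde c)=\chi\tilde c$
has two properties.
\begin{itemize}
\item[(a)] (trace-form) The form $q_{\tilde c}$ has Gram matrix $J$ in
some basis $e_1,\dots,e_n$ of $A$.
\item[(b)] (even-parity) The condition $\phi(f)$ fails for an even
number of monic irreducible factors $f$ of $P$.
\end{itemize}
Here $P$ is $P_Z/\lambda$ in the odd orthogonal case, $P_{\epsilon Z}$
with $\bar\epsilon=-\epsilon\ne0$ in the unitary case, and $P_Z$
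otherwise. In every case the factors $f$ correspond bijectively to the
field factors $K$ of $B$. The condition $\phi(f)$ is that
$D(X)/\tilde c$ has the same $K$-component as $w\tau(w)$ for some
$w\in A$. Outside the unitary case, $\phi(f)$ is also declared true
when $f$ is not even.

\begin{rem}
Nothing in (a) ties $\tilde c$ to the orbit of $X$. In the symplectic
case, take $\tilde c=D(X)$. Then (a) holds because all nondegenerate
alternating forms of dimension $n$ are isometric, and (b) holds with
$w=1$. So the formula is true on the whole $\pm$-set.

The sign does take the value $-1$, however. Let $a=0$ and $b=2$, and
let $K=F(\sqrt d)$ be a quadratic field. Let $Z$ act as
$(\sqrt d,2\sqrt d)$ on $K\times K$, with the split quadratic form
$\op{Norm}(w_1)-\op{Norm}(w_2)$. Each pair $c_1,c_2\in F^\times\sqrt d$
makes $K\times K$ a symplectic space, on which the same operator gives
a corresponding $X\in\syp(4,F)$. Multiplying $c_1$ by a non-norm
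reverses the sign.
\end{rem}

The remedy is to require that the basis in (a) also satisfy
\begin{equation}\label{clause}
  Xe_k=\sum_jx_{jk}e_j\quad(1\le k\le n),\qquad\text{where }X=(x_{jk}).
\end{equation}

\begin{prop}
Once \eqref{clause} is added to {\rm(a)}, Theorem \ref{main} holds for
the virtual sets of \cite{GH} as well.
\end{prop}

\begin{proof}
Consider the linear map $A\to V$ that takes $e_1,\dots,e_n$ to the
standard basis. Equation \eqref{clause} says that it commutes with
$X$, that is, that it is $w\mapsto wv$ for a generator $v$ of $V$.
Condition (a) is then \eqref{c}. So the admissible $\tilde c$ are
exactly the elements $c$ of Section \ref{parameters}, and
$D(X)/\tilde c$ has components $C_i$.

Let $K$ be a field factor of $F_i$, with $i\in I_2$. If
$F_i=K\times\tau(K)$, then $\phi(f)$ holds: take $w$ equal to $C_i$ on
$K$ and to $1$ on $\tau(K)$. If $F_i=K$, then outside the unitary case
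$f$ is even, since $f(-\lambda)=\pm f(\lambda)$ and $f(0)\ne0$. Thus
for $F_i=K$ the condition $\phi(f)$ says that $\sgn_i(C_i)=1$. So (b)
says that the product in Theorem \ref{wald} is $1$.
\end{proof}

\end{document}
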